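\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Remark}{Remark}[section]
\numberwithin{equation}{section}
\allowdisplaybreaks[4]
\def\R{\mathbb R}
\def\N{\mathbb N}
\def\cA{\mathcal A}
\def\cL{\mathcal L}
\def\cW{\mathcal W}
\def\one{\mathbf 1}

\title{Strict Monotonicity and a Sharp Rank Transition for the Finite-Rank Hardy-Lieb-Thirring Inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the best constants in the finite-rank Hardy-Lieb-Thirring inequality
\[
\sum_{i=1}^N\Big|\lambda_i\Big(-\Delta-\frac{(d-2)^2}{4|x|^2}-V\Big)\Big|^s\le C_{s,d}^{(N)}\int_{\R^d}V_+^{s+\frac d2}dx,\qquad d\ge3 .
\]
Chen, Guo and Wu asked whether $C^{(N)}_{s,d}$ increases strictly with $N$, or whether it reaches the Ekholm-Frank constant $C_{s,d}$ at a finite rank. We prove that it increases strictly at every step, in every dimension $d\ge3$, when $s\ge A\,d\log d$ for an absolute constant $A$. In high dimensions we determine where this behavior begins. Let $\theta_*=\frac12\log(j_1/j_0)=0.2329\ldots$, where $j_\nu$ is the first positive zero of the Bessel function $J_\nu$. For $1\le s\le(\theta_*-o(1))\,d/\log d$ all the constants equal $C^{(1)}_{s,d}$, while for $(\theta_*+o(1))\,d/\log d\le s\le d/3$ they increase strictly.
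\end{abstract}

\section{Introduction}

Let $d\ge3$, $c_*=(d-2)^2/4$, and let $H=-\Delta-c_*|x|^{-2}\ge0$ be the Friedrichs realization of the critical Hardy operator, with form domain $\mathcal Q$. Ekholm and Frank \cite{EF06} proved that for every $s>0$ the best constant in
\begin{equation}\label{hlt}
\operatorname{Tr}(H-V)_-^s\le C_{s,d}\int_{\R^d}V_+^{s+\frac d2}dx
\end{equation}
is finite, and they left its value open. See \cite{Frank09,FLS08} for other proofs and for fractional versions.

Without the Hardy term, \eqref{hlt} is the Lieb-Thirring inequality \cite{LT76}. Its best constant is the semiclassical one for $s\ge3/2$ \cite{AL78,LW00}, and the one-dimensional problem has recently been settled \cite{RS26,OA26}. Frank, Gontier and Lewin \cite{FGL21,FGL24} introduced the finite-rank Lieb-Thirring constants $L^{(N)}_{s,d}$. By placing two copies of an optimizer far apart, they proved that $L^{(2N)}_{s,d}>L^{(N)}_{s,d}$ for $s>\max\{0,2-d/2\}$. The fractional analogue is studied in \cite{CY26}.

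Write $\mu_i(V)=|\lambda_i(H-V)|$, where $\lambda_i\le0$ is the $i$-th min-max level, and set
\[
p=s+\frac d2,\qquad k=p-1 .
\]
Chen, Guo and Wu \cite{CGW25} studied the finite-rank constants
\begin{equation}\label{sup}
C^{(N)}_{s,d}=\sup_{0\le V\in L^p(\R^d),\ V\ne0}\ \frac{\sum_{i=1}^N\mu_i(V)^s}{\int_{\R^d}V^p\,dx},\qquad N\in\N^+,
\end{equation}
which are non-decreasing and converge to $C_{s,d}$. We use the following results from \cite[Theorems 1.1 and 1.2]{CGW25}. The problem \eqref{sup} has an optimizer. Let $V$ be any optimizer, let $M$ be the number of negative eigenvalues of $H-V$, and let $n=\min\{M,N\}$. Then
\begin{equation}\label{EL}
V^k=\kappa\sum_{i=1}^n\mu_i^{s-1}u_i^2,\qquad (H-V)u_i=-\mu_iu_i,\qquad \kappa=\frac{s}{p\,C^{(N)}_{s,d}},
\end{equation}
where $\mu_i=\mu_i(V)$ and the $u_i\in\mathcal Q\cap C^2(\R^d\setminus\{0\})$ are real and orthonormal. Moreover, $V$ is positive and $C^2$ on $\R^d\setminus\{0\}$, and it decays exponentially. Both \eqref{sup} and \eqref{EL} are invariant under the dilations $V\mapsto a^2V(a\,\cdot)$.

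Two related questions are raised in \cite{CGW25}. Is $C^{(N)}_{s,d}$ strictly increasing in $N$? Is there an $N$ with $C_{s,d}=C^{(N)}_{s,d}$? The construction of \cite{FGL21,FGL24} does not help, because a distant copy of an optimizer no longer benefits from the Hardy term. Our first result answers both questions for large moments in every dimension.

\begin{Theorem}\label{T1}
There is an absolute constant $A>0$ with the following property. If $d\ge3$, $s\ge A\,d\log d$ and $N\in\N^+$, then for every optimizer $V$ of $C^{(N)}_{s,d}$ the operator $H-V$ has at least $N+1$ negative eigenvalues. Consequently,
\begin{equation}\label{strict}
C^{(1)}_{s,d}<C^{(2)}_{s,d}<C^{(3)}_{s,d}<\cdots<C_{s,d},
\end{equation}
and no non-zero potential $V\geq0$ with finitely many bound states gives equality in \eqref{hlt}.
\end{Theorem}

The mechanism is that, by \eqref{EL}, $V$ is a $k$-th root of a density. For large $k$ it decays so slowly that its tail binds a further state. The difficulty is that optimizers are not known to be radial, and the density could a priori drop abruptly because the eigenfunctions oscillate. We exclude this by showing that, near a suitable point, $V(x)$ is bounded below by the growth rate of a local heat kernel started at $x$. The Feynman-Kac formula then supplies the missing lower bound.

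Our second result locates the onset of \eqref{strict} in high dimensions. Let $j_0=2.4048\ldots$ and $j_1=3.8317\ldots$ be the first positive zeros of $J_0$ and $J_1$, and put
\[
\theta_*=\frac12\log\frac{j_1}{j_0}=0.2329\ldots
\]
For $m=2+2/k$, let $Q\in\mathcal Q$ be the positive radial solution of $HQ+Q=Q^{m-1}$, which exists and is unique by \cite[Theorem 1]{MNN21}. See \cite{GWZ26} for the fractional case.

\begin{Theorem}\label{T2}
For every $\varepsilon>0$ there is $d_0$ such that the following holds for all $d\ge d_0$ and $N\in\N^+$.
\begin{enumerate}
\item[(i)] If $1\le s\le(\theta_*-\varepsilon)\,d/\log d$, then the optimizers of $C^{(N)}_{s,d}$ are exactly the potentials $a^2Q(a\,\cdot)^{m-2}$, $a>0$, and
\[
C_{s,d}=C^{(N)}_{s,d}=\Big(\int_{\R^d}Q^m\,dx\Big)^{-1}.
\]
\item[(ii)] If $(\theta_*+\varepsilon)\,d/\log d\le s\le d/3$, then every optimizer of $C^{(N)}_{s,d}$ is radial and has at least $N+1$ bound states, and \eqref{strict} holds.
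\end{enumerate}
\end{Theorem}

Thus, on the scale $s\sim d/\log d$, the optimal rank jumps from one to infinity, with no intermediate phase of finite rank. The value of $\theta_*$ has the following origin. Put $t=\log|x|$ and $\alpha=s/k$. An eigenfunction with $\mu_i=1$ generates a potential $|x|^2V\approx j_0^2\alpha^2e^{2\alpha t}$, which persists up to $t\approx\log k$. The zero-energy solution for this potential is $J_0(j_0e^{\alpha t})$. A further state appears once this solution passes its first minimum, that is, once $j_0k^\alpha>j_1$.

\begin{Remark}\label{R1}
Theorem \ref{T1} and its proof remain valid when $c_*$ is replaced by any $c\in(0,c_*]$, with \eqref{EL} taken from \cite[Remark 1.1]{CGW25}. The constants $A$ and $d_0$ are not computed here. In high dimensions our results leave open the range $d/3<s<A\,d\log d$ and a window of width $o(d/\log d)$ around the transition. We do not treat $s<1$, nor small moments in low dimensions.
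\end{Remark}

Several tools below are borrowed. We add a variable to treat sums of eigenfunctions, as in \cite{JL99}. We obtain symmetry from the spectral gap of the sphere, as is done for Caffarelli-Kohn-Nirenberg inequalities \cite{DELT09}. We use the exponential weights of Agmon \cite{Ag82} and Davies \cite{Da89}, and we select a point in the spirit of the doubling lemma of \cite{PQS07}.

Section \ref{S2} proves radial symmetry and uniform estimates for $s\le d/3$. Theorem \ref{T1} is proved in Section \ref{S3}, and Theorem \ref{T2} in Section \ref{S4}. Throughout, $s\ge1$, and $C,c$ denote positive absolute constants unless a subscript indicates otherwise.

\section{Radial Symmetry and Uniform Estimates}\label{S2}

Let $V$ be an optimizer of $C^{(N)}_{s,d}$. Since $V\in L^p$ with $p>d/2$, the local boundedness estimate \cite[Theorem 4.1]{HL}, applied on the ball $B(x,|x|/2)$, gives $|x|^du_i(x)^2\to0$ as $x\to0$. Hence
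\begin{equation}\label{origin}
|x|^{d/k}V(x)\to0\quad\text{as }x\to0 .
\end{equation}
As $d/k\le2$, the function $W=|x|^2V$ is bounded. We write $\cW=\sup W$.

Put $x=e^t\omega$ and $u=|\mathbb S^{d-1}|^{-1/2}|x|^{-(d-2)/2}\phi(t,\omega)$, and let $d\omega$ be the normalized measure on $\mathbb S^{d-1}$. Then
\[
\langle u,Hu\rangle=\iint\big(\phi_t^2+|\nabla_\omega\phi|^2\big)\,dt\,d\omega,\qquad \|u\|_2^2=\iint\phi^2e^{2t}\,dt\,d\omega,
\]
and $\mathcal Q$ consists of the functions for which both integrals are finite. Define
\[
\alpha=\frac sk,\quad \beta=\frac{s-1}k,\quad \Omega=\Big(\frac{\kappa}{|\mathbb S^{d-1}|}\Big)^{1/k},\quad t_i=-\frac12\log\mu_i,\quad \psi_i=\frac{\phi_i}{\sqrt{\mu_i}},
\]
where $\phi_i$ corresponds to $u_i$. Then \eqref{EL} becomes
\begin{equation}\label{ELc}
W^k=\Omega^k\sum_{i=1}^ne^{2s(t-t_i)}\psi_i^2,\qquad (\partial_t^2+\Delta_\omega)\psi_i=\big(e^{2(t-t_i)}-W\big)\psi_i,
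\end{equation}
with $\iint\psi_i^2e^{2(t-t_i)}=1$. Dilations of $V$ are translations in $t$. For radial functions we write $q[\phi]=\int_\R(\phi'^2-W\phi^2)\,dt$. In this section and in Section \ref{S4}, $o(1)$ refers to $d\to\infty$ and is uniform in $s$, $N$ and $V$.

\begin{Proposition}\label{P2}
Let $d$ be sufficiently large and $1\le s\le d/3$. Then $V$ and all eigenfunctions of $H-V$ with negative eigenvalue are radial, and
\begin{gather}
(1-o(1))\,e^{-6\beta}j_0^2\beta^2\le\Omega\le(1+\alpha)\alpha^{-3\alpha}j_0^2\alpha^2,\label{Om}\\
\cW\le C\alpha^2d^{2\alpha}\le Cd^{0.82},\label{Wsup}\\
W(t)\le(1+o(1))\,\Omega e^{2\beta(t-t_1)}\le5e^{2\beta(t-t_1)},\label{Wup}\\
\sum_{i=1}^ne^{2(l+1)(t-t_i)}\psi_i(t)^2\le C_l(1+\cW)^{l+1},\qquad l\ge0.\label{loc2}
\end{gather}
Moreover, $q[f]<0$ for some $f$ supported in $(-\infty,t_1+3]$.
\end{Proposition}

The proof uses two lemmas.

\begin{Lemma}\label{Lloc}
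Let $\nu\ge2$, and let $v_1,\dots,v_n$ be real and orthonormal in $L^2(\R^\nu)$. Suppose that $-\Delta v_i+\mu_iv_i=Uv_i$ in $B(x,2\varrho)$, where $\mu_i>0$ and $0\le U\le\Lambda$. Then for every real $l\ge0$,
\[
\rho_l(x):=\sum_{i=1}^n\mu_i^lv_i(x)^2\le\frac{8^\nu e^{3\sqrt\Lambda\varrho}}{|B(x,\varrho)|}\Big(\Lambda+\frac{4(l+1)^2}{\varrho^2}\Big)^l .
\]
\end{Lemma}

\noindent{\bf Proof.} For $\sum a_i^2=1$, put $F(y,z)=\sum a_i\cos(\sqrt{\mu_i}\,z)v_i(y)$. Then $\Delta_{y,z}F=-UF$ and $\|F(\cdot,z)\|_2\le1$. Hence $F^2\cosh(\sqrt{2\Lambda}\,z')$ is subharmonic in $(y,z,z')$. The unit balls of $\R^{\nu+2}$ and $\R^\nu$ have volume ratio $2\pi/(\nu+2)$. The mean value inequality, followed by optimization over $(a_i)$, therefore gives
\[
\rho_0\le\nu e^{2\sqrt\Lambda\varrho}/|B(x,\varrho)|\quad\text{in }B(x,\varrho).
\]
Testing the equations with $\chi^2v_i$ gives $\int\chi^2\rho_{j+1}\le\int(\Lambda\chi^2+|\nabla\chi|^2)\rho_j$ for any cut-off $\chi$. For an integer $l\ge1$, we apply this on $l$ nested balls and obtain
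\[
\int_{B(x,\varrho/2)}\rho_l\le\nu e^{2\sqrt\Lambda\varrho}\big(\Lambda+4l^2\varrho^{-2}\big)^l .
\]
Since $\Delta\rho_l\ge-2\Lambda\rho_l$, the same mean value argument bounds $\rho_l(x)$ by $\nu e^{\sqrt\Lambda\varrho}$ times the mean of $\rho_l$ over $B(x,\varrho/2)$. This proves the claim for integers. The general case follows from H\"older's inequality between $0$ and $\lceil l\rceil$.\qed

\begin{Lemma}\label{Lode}
Let $a\ge0$ and $0\le2W\le e^{2t}$ on $[a,\infty)$. Let $\psi\not\equiv0$ be a square-integrable solution of $\psi''=(e^{2t}-W)\psi$ there. Then $\psi$ has no zero, and $e^t/\sqrt2\le-\psi'/\psi\le e^t+1$. In particular,
\[
|\psi(a)|\exp(-2e^t)\le|\psi(t)|\le|\psi(a)|\exp\big(-(e^t-e^a)/\sqrt2\big),\qquad t\ge a .
\]
\end{Lemma}

\noindent{\bf Proof.} The function $\psi^2$ is convex and integrable, so it is decreasing and has no zero. Thus $y=-\psi'/\psi\ge0$ satisfies $y'=y^2-e^{2t}+W$. If $y<e^t/\sqrt2$ at some point, then $y$ becomes negative in finite time. If $y-e^t>1$ at some point, then $(y-e^t)'\ge(y-e^t)^2$ from there on, and $y$ blows up. Both are impossible.\qed

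\subsection{Proof of Proposition \ref{P2}}

For large $d$ we have $\alpha\le0.41$, and $d/k\ge6/5$ in any case.

\smallskip
{\it Step 1. The upper bound in \eqref{Om}.} Let $b=(1+\alpha)j_0^2\alpha^2<2$, and take the trial potential $|x|^2V_0=be^{2\alpha t}\one_{t<0}$. The function $\phi=J_0(j_0e^{\alpha t})\one_{t<0}$ solves $-\phi''=j_0^2\alpha^2e^{2\alpha t}\phi$ for $t<0$. Its energy is therefore $-j_0^2\alpha^3\int e^{2\alpha t}\phi^2\le-\alpha^3\int e^{2t}\phi^2$, so that $\mu_1(V_0)\ge\alpha^3$. Also, $\int V_0^p\,dx=|\mathbb S^{d-1}|\,b^p/(2\alpha)$. It follows that
\[
\Omega^k=\frac{s}{p\,C^{(N)}_{s,d}|\mathbb S^{d-1}|}\le\frac sp\cdot\frac{b^p}{2\alpha^{3s+1}}\le b^k\alpha^{-3s}.
\]
In particular, $\Omega\le C\alpha^2$ and $\Omega\le4.2$.

\smallskip
{\it Step 2. Proof of \eqref{Wsup}.} By dilation it suffices to estimate $W(x)$ for $|x|=1$. Apply Lemma \ref{Lloc} with
\[
\nu=d,\quad U=V+c_*|y|^{-2},\quad \Lambda=4(\cW+d^2),\quad \varrho=\frac d{2\sqrt\Lambda}\le\frac14,\quad l=s-1 .
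\]
Since $|\mathbb S^{d-1}|=d\,|B(0,1)|$ and $d\le2k$, we get
\[
W(x)^k\le\Omega^kC^d(3\Lambda)^{s-1}\big(2\sqrt\Lambda/d\big)^d\le(C\Omega\Lambda)^kd^{-d}.
\]
Thus $\cW\le C\alpha^2d^{-d/k}(\cW+d^2)$. For large $d$ the term $\cW$ on the right is absorbed. As $2-d/k\le2\alpha$, this gives \eqref{Wsup}.

\smallskip
{\it Step 3. Symmetry.} Let $\Phi=(\mu_i^{(s-1)/2}\phi_i)_{i\le n}$, so that $W=\Omega e^{2\alpha t}|\Phi|^{2/k}$. For $\mathcal R\in O(d)$, the function $\Psi=\Phi-\Phi\circ\mathcal R$ has zero mean on every sphere. Subtract the equations of $\Phi$ and $\Phi\circ\mathcal R$ and test with $\Psi$. The derivative of $\Phi\mapsto|\Phi|^{2/k}\Phi$ has norm $(1+2/k)|\Phi|^{2/k}$, so
\[
(d-1)\iint|\Psi|^2\le\iint|\nabla_{t,\omega}\Psi|^2\le\Big(1+\frac2k\Big)\cW\iint|\Psi|^2 .
\]
By \eqref{Wsup}, $\Psi=0$. Hence $V$ is radial. Since $W<d-1$, the operator $H-V$ is non-negative on the orthogonal complement of the radial functions.

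\smallskip
{\it Step 4. The remaining estimates.} The functions $(2\pi)^{-1/2}\phi_i(\log|y|)$ are orthonormal in $L^2(\R^2)$ and satisfy the equations of Lemma \ref{Lloc} with $U=W/|y|^2$. That lemma, with $|x|=1$, $\Lambda=4\cW$ and $\varrho=\frac14(1+\cW)^{-1/2}$, gives \eqref{loc2} at $t=0$. Dilation gives it for all $t$. By \eqref{ELc}, \eqref{loc2} with $l=0$, and $t_i\ge t_1$, we have $W^k\le Cd\,\Omega^ke^{2(s-1)(t-t_1)}$. This proves \eqref{Wup}.

Now let $t_1=0$. By \eqref{Wup}, Lemma \ref{Lode} applies to $\psi_1$ with $a=2$. Let $f=\psi_1$ for $t\le2$, and continue $f$ linearly to the value $0$ at $t=3$ and by zero afterwards. Then
\[
q[f]\le\psi_1(2)\psi_1'(2)+\psi_1(2)^2<0 .
\]
Finally, let $\beta>0$, and write \eqref{Wup} as $W\le b'e^{2\beta t}$ with $b'=(1+o(1))\Omega$. The solution $J_0(\sqrt{b'}\,e^{\beta t}/\beta)$ of $-g''=b'e^{2\beta t}g$ must vanish in $(-\infty,3)$, since otherwise $q[f]\ge0$. Hence $\sqrt{b'}\,e^{3\beta}>j_0\beta$, which is the lower bound in \eqref{Om}.\qed

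\section{Strict Monotonicity for Large Moments}\label{S3}

This section proves Theorem \ref{T1}. Put $T=(s-1)/2$. We fix a small absolute constant $\eta>0$, and we choose $A$ so large that $s\ge A\,d\log d$ implies
\begin{equation}\label{large}
T\ge d,\qquad d\log T\le\eta^9T .
\end{equation}
The constants $C$ below do not depend on $\eta$. In particular, $2T\le k\le3T$, and any factor $T^{Cd}$ is at most $e^{\eta^4T}$ once $\eta$ is small.

We assume, for a contradiction, that $V$ is an optimizer with $M\le N$. Then \emph{all} negative eigenvalues occur in \eqref{EL}, and
\[
V^k=\kappa w^2,\qquad w=\Big(\sum_{i=1}^M\mu_i^{2T}u_i^2\Big)^{1/2}.
\]
We first check that
\begin{equation}\label{kappa}
T^{-Cd}\le\kappa\le T^{Cd}.
\end{equation}
The trial potential $\one_{B(0,2dT)}$ has $\mu_1\ge1-T^{-2}$, so $C^{(N)}_{s,d}\ge T^{-Cd}$. The Aizenman-Lieb argument \cite{AL78} gives
\[
C_{s,d}\le\frac{\mathrm B(s-2,3+d/2)}{\mathrm B(s-2,3)}\,C_{2,d}\le C_{2,d},
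\]
where $\mathrm B$ is the Beta function. Finally, $C_{2,d}\le d^{Cd}$. For large $d$ this follows from \eqref{Om} with $s=2$, and for the remaining finitely many $d$ it follows from \cite{EF06}.

Set $\epsilon=\eta/T$, $R=T/(4\eta)$ and $\sigma(x)=\min\{1,|x|\}$. The first lemma selects a point at which $V$ decays at a definite rate.

\begin{Lemma}\label{Lpoint}
After a dilation of $V$, there is $x_0\ne0$ such that, with $r(x)=|x-x_0|$ and $e=x_0/|x_0|$,
\begin{gather}
V(x)\le\sigma(x)^{-2d/k}\big(1-\epsilon r(x)\big)^{-2}\le1+6\epsilon r(x)+\frac{8d}{k|x|}\quad\text{for }r(x)\le2R,\label{P1}\\
w(x_0)\ge T^{-Cd}\sigma(x_0)^{-d},\label{Pw}\\
V(x_0+De)\le(1+\epsilon D)^{-2}\quad\text{for }D\ge1 .\label{P3}
\end{gather}
\end{Lemma}

\noindent{\bf Proof.} By \eqref{origin}, the function $\ell=(V\sigma^{2d/k})^{-1/2}$ tends to infinity at the origin. It grows exponentially at infinity. Since $2d/k\le1$, we can dilate $V$ so that $\min\ell=1$. Let $y_0$ minimize $\ell(x)-\epsilon|x|$, and put $a=1/\ell(y_0)\le1$. Note that $\ell(y_0)-\epsilon|y_0|\le1$.

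Now replace $V$ by $a^{-2}V(\cdot/a)$ and put $x_0=ay_0$. The minimality of $y_0$ becomes
\[
V(x)^{-1/2}\sigma(x/a)^{-d/k}\ge1+\epsilon(|x|-|x_0|),\qquad\text{with equality at }x=x_0 .
\]
Since $\sigma(x/a)\ge\sigma(x)$, this gives \eqref{P3} and the first inequality in \eqref{P1}. The second one follows from $(1-u)^{-2}\le1+6u\le4$ on $[0,\frac12]$ and $\sigma^{-2d/k}\le1+2d/(k|x|)$. Moreover, $a\ge1-\epsilon|x_0|$, so $\sigma(x_0/a)\le2\sigma(x_0)$. The equality at $x_0$ and \eqref{kappa} now give \eqref{Pw}.\qed

\medskip
Write $B_\varrho=B(x_0,\varrho)$, and define
\[
\cA=V-H,\qquad \cL=H-V\one_{B_{2R}} .
\]
The inequality $\int(\phi_t+Ze^t\phi)^2\ge0$ shows that $H-Z/|x|\ge-Z^2$. Hence \eqref{P1} and \eqref{large} yield
\begin{equation}\label{form}
\cL\ge-(1+6\epsilon r)\one_{B_{2R}}-\eta^4\ge-5 .
\end{equation}
Let $h_x(\tau)=e^{-\tau\cL}(x,\cdot)\ge0$ be the heat kernel of $\cL$. The Hardy term is attractive, so this kernel dominates that of $-\Delta-U$ for every bounded $U$ with $0\le U\le V\one_{B_{2R}}$.

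We need one local estimate. Let $0\ne x\in B_R$ and $\tau\ge1$. Let $F\ge0$ be a subsolution of $\partial_\tau F=\cA F$ in $B_{2R}\setminus\{0\}$, for instance the modulus of a solution. Then
\begin{equation}\label{LP}
F(\tau,x)\le d^{Cd}\sigma(x)^{-d}\sup_{\tau-1\le\tau'\le\tau}\int_{|y-x|<1}F(\tau',y)\,dy .
\end{equation}
Indeed, for $\varrho=\sigma(x)/(2d)$ we have $V+c_*|y|^{-2}\le C\varrho^{-2}$ on $B(x,\varrho)$. Test the inequality for $F$ with the backward Gaussian kernel, multiplied by a cut-off of the cylinder $B(x,\varrho)\times(\tau-\varrho^2,\tau]$. The terms containing derivatives of the cut-off are bounded by $d^{Cd}\varrho^{-d-2}$, and \eqref{LP} follows.

\begin{Lemma}\label{Lheat}
Let $x\in B_{\eta T}$ with $|x|\ge1$, and let $1\le\tau\le2T$.
\begin{enumerate}
\item[(a)] $\|h_x(\tau)\|_2\le e^{\tau+C\eta^2T}$.
\item[(b)] Let $Z$ be a finite-energy solution of $\partial_\tau Z=\cA Z$ in $B_{2R}$ on the time interval $[0,2T]$, with $Z(0)=0$ and $\|Z(\cdot)\|_{L^2(\R^d)}\le e^{20T}$ there. Then $\|Z(\tau)\|_{L^2(B_R)}\le e^{-T}$ and $|Z(\tau,x)|\le1$.
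\end{enumerate}
In particular, (b) applies to $Z=e^{\tau\cA}f-e^{-\tau\cL}f$ whenever $f\in\operatorname{Ran}\one(\cA\le8)$ and $\|f\|_2\le e^T$. For such $f$,
\begin{equation}\label{compare}
\big|(e^{\tau\cA}f)(x)-\langle h_x(\tau),f\rangle\big|\le1 .
\end{equation}
\end{Lemma}

\noindent{\bf Proof.} (a) Let $F=e^{-\tau\cL}f$ and $E(\tau)=\|e^{-6\epsilon\tau r}F\|_2^2$. The time derivative of the weight cancels the term $6\epsilon r$ in \eqref{form}, so $\frac12E'\le(1+\eta^4+36\epsilon^2\tau^2)E$. Since $\epsilon\tau\le2\eta$ and $r\le\eta T+1$ on $B(x,1)$, we get $\|F(\tau)\|_{L^2(B(x,1))}\le e^{\tau+C\eta^2T}\|f\|_2$. Now use \eqref{LP} and duality.

(b) Let $\chi=(e^{-r}-e^{-2R})_+$, so that $|\nabla\chi|\le\chi+e^{-2R}$. By \eqref{form},
\[
\frac12\frac d{d\tau}\|\chi Z\|_2^2\le5\|\chi Z\|_2^2+\big\||\nabla\chi|Z\big\|_2^2\le7\|\chi Z\|_2^2+2e^{40T-4R}.
\]
As $\chi\ge\frac12e^{-R}$ on $B_R$, we obtain $\|Z(\tau)\|^2_{L^2(B_R)}\le Ce^{68T-2R}\le e^{-2T}$ on $[0,2T]$ for small $\eta$. The pointwise bound follows from \eqref{LP}.\qed

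\medskip
The next lemma turns growth of the heat kernel into a lower bound on $V$. It is the only place where $M\le N$ is essential.

\begin{Lemma}\label{Lkey}
Let $x\in B_{\eta T}$ with $|x|\ge1$, and let $0\le\xi\le\eta^2$. If $\|h_x(T)\|_2\ge e^{T(1-\xi)}$, then $V(x)\ge1-\xi-C\eta^4$.
\end{Lemma}

\noindent{\bf Proof.} Let $\zeta=K\eta^2$, where $K$ is a large absolute constant. Let $\Pi_-$, $\Pi_0$ and $\Pi_+$ be the spectral projections of $\cA$ for the intervals $(-\infty,1-\zeta)$, $[1-\zeta,1+\zeta]$ and $(1+\zeta,\infty)$.

For a unit vector $f\in\operatorname{Ran}\Pi_-$, apply \eqref{compare} to $f$ at time $T$ and to $e^{T\cA/2}f$ at time $T/2$. Together with Lemma \ref{Lheat}(a), this gives
\[
|\langle h_x(T),f\rangle|\le2+\|h_x(T/2)\|_2\,e^{T(1-\zeta)/2}\le2+e^{T(1-\zeta/2+C\eta^2)} .
\]
For a unit vector $f\in\operatorname{Ran}\Pi_+$, put $g=e^{-T\cA}f$, so that $\|g\|_2\le e^{-T(1+\zeta)}$. Define
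\[
Z(\tau)=\begin{cases}e^{\tau\cA}g-e^{-\tau\cL}g,&0\le\tau\le T,\\ e^{-(\tau-T)\cL}f-e^{-\tau\cL}g,&T\le\tau\le2T .\end{cases}
\]
Lemma \ref{Lheat}(b) applies, because $\|e^{\tau\cA}g\|_2\le1$ for $\tau\le T$. At time $2T$ it gives
\[
|\langle h_x(T),f\rangle|\le1+\|h_x(2T)\|_2\|g\|_2\le1+e^{T(1-\zeta+C\eta^2)} .
\]
If $K$ is large enough, both bounds are at most $\frac14e^{T(1-\eta^2)}$. Therefore $\|\Pi_0h_x(T)\|_2\ge\frac12e^{T(1-\xi)}$. Using \eqref{compare} for $f\in\operatorname{Ran}\Pi_0$, we find
\[
\Big(\sum_{|\mu_i-1|\le\zeta}e^{2T\mu_i}u_i(x)^2\Big)^{1/2}\ge\frac14e^{T(1-\xi)} .
\]
All these eigenfunctions occur in $w$, and $\mu\ge e^{\mu-1-\zeta^2}$ for $|\mu-1|\le\zeta\le\frac12$. Hence $w(x)\ge\frac14e^{-T(\xi+\zeta^2)}$. The claim follows from $V=(\kappa w^2)^{1/k}$, \eqref{kappa} and $2T\le k$.\qed

\medskip
\noindent{\bf Proof of Theorem \ref{T1}.} We show that $V$ decays more slowly than \eqref{P3} allows.

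\smallskip
{\it Step 1. There are $f\ge0$ with $\|f\|_2=1$ and $\tau_0\in[T-1,T]$ such that}
\begin{equation}\label{start}
\int_{B_1}e^{-\tau_0\cL}f\,dy\ge T^{-Cd}e^T .
\end{equation}
We first discard the deep eigenvalues. Put $w_+^2=\sum_{\mu_i>8}\mu_i^{2T}u_i^2$. Choose $R'\in[R,2R-1]$ so that the annulus $S=\{R'\le r\le R'+1\}$ does not meet $B(0,1)$. Let $\chi=e^{-r}\min\{1,(R'+1-r)_+\}$. Testing the equation of $u_i$ with $\chi^2u_i$ and using \eqref{form}, we get
\[
(\mu_i-5)\|\chi u_i\|_2^2\le\big\||\nabla\chi|u_i\big\|_2^2\le\|\chi u_i\|_2^2+4e^{-2R}\int_Su_i^2 .
\]
On $S$ we have $w^2=V^k/\kappa\le4^kT^{Cd}$ by \eqref{P1}. Summing over $\mu_i>8$ with the weights $\mu_i^{2T}$ gives $\|w_+\|_{L^2(B_1)}\le e^{-T}$. By Kato's inequality, $w_+$ is a stationary subsolution. Thus \eqref{LP} and \eqref{Pw} give $w_+(x_0)\le\frac12w(x_0)$.

Since $\mu^T\le e^{T(\mu-1)}$, there is a unit vector $g$ in the span of the $u_i$ with $\mu_i\le8$ such that $(e^{T\cA}g)(x_0)\ge\frac12e^Tw(x_0)$. By \eqref{LP} and \eqref{Pw}, we have $\|e^{\tau_0\cA}g\|_{L^1(B_1)}\ge T^{-Cd}e^T$ for some $\tau_0\in[T-1,T]$. By Lemma \ref{Lheat}(b), the same bound holds for $e^{-\tau_0\cL}g$. Hence \eqref{start} holds with $f=|g|$.

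\smallskip
{\it Step 2. A first lower bound.} Put $D=\eta^{5/2}T$. Let $x\in B_{2D}$ with $|x|\ge1$, and let $\tau_1=r(x)+1$. By \eqref{start} and comparison with the free heat kernel,
\[
\|h_x(\tau_0+\tau_1)\|_2\ge(e^{-(\tau_0+\tau_1)\cL}f)(x)\ge(4\pi\tau_1)^{-d/2}e^{-\tau_1/4}\,T^{-Cd}e^T .
\]
Since $\cL\ge-5$ and $0\le\tau_0+\tau_1-T\le\tau_1$, it follows that $\|h_x(T)\|_2\ge T^{-Cd}e^{T-6\tau_1}$. Lemma \ref{Lkey} yields
\begin{equation}\label{first}
V(x)\ge1-\frac{6r(x)}T-C\eta^4\qquad\text{for }x\in B_{2D},\ |x|\ge1 .
\end{equation}

{\it Step 3. An improved lower bound.} Let $\varrho=4\sqrt{dT}$, so that $\varrho\le\eta^4T$ by \eqref{large}. Put $x_1=x_0+De$ and $x_2=x_0+(\varrho+1)e$. Let $\gamma$ be the path that runs from $x_1$ to $x_2$ at speed $\eta^{5/4}$ and then rests at $x_2$ until time $T$. The travel time is at most $\eta^{5/4}T$, and $\int_0^T|\dot\gamma|^2\le\eta^{15/4}T$.

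Every point within distance $\varrho$ of $\gamma$ lies in the region covered by \eqref{first}. At such points $V\ge1-C\eta^{5/2}$ during the travel, and $V\ge1-C\eta^4$ afterwards. Thus every path $b$ with $\sup_{[0,T]}|b-\gamma|<\varrho$ satisfies
\[
\int_0^TV(b_\tau)\,d\tau\ge T-C\eta^{15/4}T .
\]
By Doob's inequality, Brownian motion with generator $\Delta$ stays within distance $\varrho$ of its starting point up to time $T$ with probability at least $\frac12$. This event is symmetric. The Cameron-Martin formula and Jensen's inequality therefore show that the motion started at $x_1$ stays within distance $\varrho$ of $\gamma$ with probability at least $\frac12\exp(-\frac14\int_0^T|\dot\gamma|^2)$. By the Feynman-Kac formula \cite{Si05},
\[
\int_{B(x_2,\varrho)}h_{x_1}(T)\,dy\ge\frac12e^{T-C\eta^{15/4}T}.
\]
As $|B(x_2,\varrho)|\le T^{Cd}$, we get $\|h_{x_1}(T)\|_2\ge e^{T(1-C\eta^{15/4})}$. Lemma \ref{Lkey} and \eqref{P3} now give
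\[
1-C\eta^{15/4}\le V(x_1)\le(1+\eta^{7/2})^{-2}\le1-\eta^{7/2},
\]
which is false for small $\eta$.

Hence $M\ge N+1$ for every optimizer of $C^{(N)}_{s,d}$. Using this optimizer as a trial potential for $C^{(N+1)}_{s,d}$ gives \eqref{strict}, and the last assertion follows from \eqref{strict}.\qed

\section{The Transition in High Dimensions}\label{S4}

This section proves Theorem \ref{T2}. We use Proposition \ref{P2} throughout, so all functions depend on $t$ only. Put
\[
L=\log k,\qquad X=\alpha L,\qquad X_*=\log(j_1/j_0)=2\theta_* .
\]
The quantity $X$ is increasing in $s$, and $X=(2+o(1))\,s\log d/d$ when $s=O(d/\log d)$. For large $d$ we thus have $X\le X_*-\varepsilon$ in case (i) and $X\ge X_*+\varepsilon$ in case (ii). If $X$ is bounded, then $\alpha=o(1)$, and \eqref{Wsup} gives $\cW\le C\alpha^2$, with a constant depending on the bound for $X$.

\subsection{Proof of Theorem \ref{T2}(i)}

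Let $V$ be an optimizer with $t_1=0$, and suppose that $n\ge2$. We shall split $V$ into two potentials that together do strictly better.

\smallskip
{\it Step 1. Beyond the first node, the inner region is repulsive.} Let $\zeta$ solve $-\zeta''=W\zeta$ with $\zeta(-\infty)=1$ and $\zeta'(-\infty)=0$. This solution exists because $W$ decays exponentially at $-\infty$, by \eqref{ELc}. Let $z$ be its first zero. The last assertion of Proposition \ref{P2} gives $z<3$.

We also have $z\ge-C$. To see this, put $a=|\zeta'(z)|$. By concavity, $0<\zeta(t)\le a(z-t)$ for $t<z$. Since $\cW=o(1)$, we have $\zeta(z-1)=(1+o(1))a$ and $\zeta'(z-1)=-(1+o(1))a$. Let $f=\zeta$ for $t\le z-1$, and continue $f$ linearly to the value $0$ at $z+1$ and by zero afterwards. Then $q[f]\le-a^2/3$ and $\int f^2e^{2t}\le Ca^2e^{2z}$. Hence $1=\mu_1\ge ce^{-2z}$.

By \eqref{Om} and \eqref{Wup}, there is $\gamma=(1+o(1))\alpha$ such that $W\le j_0^2\gamma^2e^{2\gamma(t-z)}$ on $[z,L]$. The function $g=-J_0(j_0e^{\gamma(t-z)})$ solves $-g''=j_0^2\gamma^2e^{2\gamma(t-z)}g$ and vanishes at $z$. Since $\gamma(L-z)\le X_*-\varepsilon/2$, it is positive on $(z,L]$, and $g'(L)/g(L)\ge c_\varepsilon\alpha$. The ground state representation, with $\zeta$ on $(-\infty,z)$ and with $g$ on $(z,L)$, gives
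\begin{equation}\label{robin}
\int_{-\infty}^L(\phi'^2-W\phi^2)\,dt\ge c_\varepsilon\alpha\,\phi(L)^2\qquad\text{whenever }\phi(z)=0 .
\end{equation}
In particular, $q[\phi]+\cW k^{-2}\int\phi^2e^{2t}\ge0$ for these $\phi$. The min-max principle gives
\begin{equation}\label{mu2}
\mu_2k^2\le\cW\le C\alpha^2 .
\end{equation}

{\it Step 2. The higher eigenvalues.} Define
\[
V_1=(\kappa\mu_1^{s-1}u_1^2)^{1/k}\le V,\qquad V_2=(V-V_1)\one_{|x|>k},\qquad W_j=|x|^2V_j .
\]
By \eqref{loc2} and Lemma \ref{Lode}, $|\psi_1(t)|\le C\exp(-e^t/2)$ for $t\ge L$. Hence
\begin{equation}\label{tail}
W_1(t)\le C\alpha^2e^{2\alpha t}\exp(-e^{t-L})\le C\alpha^2e^{-(t-L)},\qquad t\ge L .
\end{equation}
Let $\delta=\alpha^{3/2}$ and $r_0=\delta k$. We shift $V_2$ towards the origin by setting $\widetilde V(r)=V_2(r+r_0)$, where $r=|x|$. Then $\int\widetilde V^p\,dx\le\int V_2^p\,dx$.

Given $\phi$, define $\widetilde\phi$ by
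\[
(r-r_0)^{1/2}\,\widetilde\phi\big(\log(r-r_0)\big)=r^{1/2}\phi(\log r),\qquad r\ge k,
\]
and let $\widetilde\phi$ be constant for $t\le\log(k-r_0)$. For $\varphi(r)=r^{1/2}\phi(\log r)$ we have the identity
\[
\int_L^\infty\phi'^2\,dt=\int_k^\infty\Big(\varphi'^2-\frac{\varphi^2}{4r^2}\Big)dr+\frac{\varphi(k)^2}{2k}.
\]
Applying it also to $\widetilde\phi$, we obtain
\[
\int_\R\widetilde\phi'^2\,dt=\int_L^\infty\Big[\phi'^2-\frac14\Big(\frac{e^{2t}}{(e^t-r_0)^2}-1\Big)\phi^2\Big]dt+\frac{\delta}{2(1-\delta)}\,\phi(L)^2 .
\]
The coefficient subtracted in the integral is at least $\frac\delta2e^{-(t-L)}$, which exceeds $W_1$ by \eqref{tail}. Furthermore,
\[
\int_\R e^{2t}\widetilde V\widetilde\phi^2\,dt=\int_L^\infty W_2\phi^2\,dt,\qquad
\int_\R e^{2t}\widetilde\phi^2\,dt\le\int_L^\infty e^{2t}\phi^2\,dt+\frac{k^2}2\phi(L)^2 .
\]
Let $\widetilde q$ be the form of $H-\widetilde V$. Since $\delta+\cW=o(\alpha)$, these relations together with \eqref{robin} and \eqref{mu2} give
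\[
\widetilde q[\widetilde\phi]+\mu\int\widetilde\phi^2e^{2t}\,dt\le q[\phi]+\mu\int\phi^2e^{2t}\,dt
\qquad\text{if }\phi(z)=0,\ \ 0\le\mu\le\mu_2 .
\]
For $2\le i\le n$ and $0\le\mu<\mu_i$, the right side is negative definite on a space of dimension $i-1$, namely on functions in $\operatorname{span}(\phi_1,\dots,\phi_i)$ that vanish at $z$. Therefore $\mu_i\le\mu_{i-1}(\widetilde V)$, and
\begin{equation}\label{higher}
\sum_{i=2}^n\mu_i^s\le C^{(N)}_{s,d}\int_{\R^d}V_2^p\,dx .
\end{equation}

{\it Step 3. The first eigenvalue.} The trial function $u_1$ shows that $\mu_1(V-V_2)\ge\mu_1-\int V_2u_1^2$. Since $s\ge1$, convexity and the definition of $V_1$ give
\[
\mu_1^s\le\mu_1(V-V_2)^s+s\mu_1^{s-1}\int V_2u_1^2\,dx\le C^{(N)}_{s,d}\int\big[(V-V_2)^p+pV_1^{p-1}V_2\big]dx .
\]
Where $V_2>0$ we have $V-V_2=V_1>0$. Also, $V_2\not\equiv0$, because $\psi_2(t)\ne0$ for large $t$. We add \eqref{higher} and use the inequality $a^p+pa^{p-1}b+b^p<(a+b)^p$, valid for $a,b>0$ and $p>2$. This gives $\sum_{i\le n}\mu_i^s<C^{(N)}_{s,d}\int V^p\,dx$, contradicting optimality.

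Hence $n=1$. By \eqref{EL}, the function $V^{k/2}$ is a multiple of $u_1$, so it is a positive radial solution of the equation for $Q$. Thus $V=Q^{m-2}$ and $C^{(N)}_{s,d}=(\int Q^m\,dx)^{-1}$. Letting $N\to\infty$ completes the proof.\qed

\subsection{Proof of Theorem \ref{T2}(ii)}

It suffices to exclude optimizers with $M\le N$, that is, with $n=M$. Suppose that such optimizers exist along a sequence $d\to\infty$. Passing to a subsequence, we may assume that $X\to X_\infty\in(X_*,\infty]$. Since $s\to\infty$, we have $\beta/\alpha\to1$.

\smallskip
{\it Case 1: $X_\infty<\infty$.} Here $\cW=o(1)$, and $\Omega=(1+o(1))j_0^2\alpha^2$ by \eqref{Om}. Normalize $t_M=0$ and put $\psi=\psi_M$. Lemma \ref{Lode} applies with $a=0$, and it gives $|\psi'(0)|\le2|\psi(0)|$. For $t\le-2$ we have $|e^{2t}-W|\le\frac14$, so Gronwall's inequality yields $|\psi(t)|\le C|\psi(0)|e^{|t|/2}$ for $t\le0$. The normalization $\int\psi^2e^{2t}=1$ then forces $|\psi(0)|\ge c$. By \eqref{ELc} and Lemma \ref{Lode},
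\begin{equation}\label{Wlow}
W(t)\ge\Omega e^{2\alpha t}|\psi(t)|^{2/k}\ge(1-o(1))\,j_0^2\alpha^2e^{2\alpha t},\qquad 0\le t\le L':=L-\log L .
\end{equation}
Note that $\alpha L'\to X_\infty$.

By Sturm's oscillation theorem, $\psi$ has $M-1$ zeros, and they all lie in $t<0$. Restrict $\psi$ to each of its $M$ nodal intervals. In the last restriction, replace $\psi$ for $t\ge0$ by the linear function that reaches $0$ at $t=2$, and by zero afterwards. Since $\psi(0)\psi'(0)+\psi(0)^2/2<0$, we obtain $M$ functions with negative energy $q$ and non-overlapping supports in $(-\infty,2]$.

We construct one more such function in $[2,\infty)$. Put $t_*=2+X_*/\alpha$. Let $f=J_0(j_0e^{\alpha(t-2)})$ on $[2,t_*]$, so that $f(2)=f'(t_*)=0$. Let $f=J_0(j_1)\ne0$ on $[t_*,L']$. Beyond $L'$, let $f$ tend linearly to zero over an interval of length $\alpha^{-2}$. Bessel's equation and \eqref{Wlow} show that $[2,t_*]$ contributes at most $o(\alpha)$ to $q[f]$. The interval $[t_*,L']$ contributes at most $-c\alpha(X_\infty-X_*)$, and the rest contributes at most $\alpha^2$. Hence $q[f]<0$. So $H-V$ has at least $M+1$ negative eigenvalues, a contradiction.

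\smallskip
{\it Case 2: $X_\infty=\infty$.} Here $\Omega\ge c\alpha^2$ and $1/\alpha=o(\log d)$. Put $b=0.42\log d$. Call $\tau\in\R$ \emph{good} if
\[
\sum_{i:\,|t_i-\tau|\le1}\psi_i(\tau+b)^2\ge e^{-k}.
\]
We show that there are arbitrarily large good numbers, which is absurd because $M<\infty$.

Let $|t_i-\tau|\le1$. By \eqref{Wsup}, Lemma \ref{Lode} applies to $\psi_i$ on $[\tau+b,\infty)$, after translation by $t_i$. To the left of $\tau+b$, the coefficient in the equation for $\psi_i$ is bounded by $Cd^{0.84}$. Gronwall's inequality gives
\begin{equation}\label{gron}
|\psi_i(t)|+|\psi_i'(t)|\le e^{\sqrt d}\,|\psi_i(\tau+b)|\qquad\text{for }t\ge\tau-\log d .
\end{equation}

First, $t_1$ is good. Indeed, let $t_1=0$. For $t\le-\log d$, \eqref{Wup} gives $|e^{2t}-W|\le\frac14$. Together with \eqref{gron}, this yields $|\psi_1(t)|\le Ce^{\sqrt d+|t|/2}|\psi_1(b)|$ for $t\le b$. With the decay in Lemma \ref{Lode} for $t\ge b$, we get $1=\int\psi_1^2e^{2t}\le e^{3\sqrt d}\psi_1(b)^2$.

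Next, let $\tau$ be good, and let $I=[\tau+L-1/\alpha,\tau+L]$. By \eqref{ELc} and Lemma \ref{Lode},
\[
W\ge c\,\Omega e^{2\alpha(t-\tau)}\ge c\alpha^2e^{2X}\ge2\pi^2\alpha^2\quad\text{on }I .
\]
The first Dirichlet sine function $f$ of $I$, with maximum $1$, therefore satisfies $q[f]\le-\alpha$. Since $u_1,\dots,u_M$ exhaust the negative spectrum,
\[
\alpha\le\sum_{i=1}^M\Big(\int_If\psi_ie^{2(t-t_i)}dt\Big)^2\le\frac1\alpha\int_I\sum_{i=1}^Me^{4(t-t_i)}\psi_i^2\,dt .
\]
Hence there is $t\in I$ with $\sum_ie^{4(t-t_i)}\psi_i(t)^2\ge\alpha^3\ge(\log d)^{-3}$.

By \eqref{Wsup} and \eqref{loc2} with $l=0$, the terms with $t_i\ge t+\log d$ contribute at most $C/d$ to this sum. By \eqref{loc2} with $l=40$, the terms with $t_i\le t-0.45\log d$ contribute at most $Cd^{\,0.82\cdot41-0.9\cdot39}\le C/d$. In the remaining terms $e^{4(t-t_i)}\le d^{1.8}$, and their $t_i$ are covered by $O(\log d)$ intervals of length $2$. So there is $\tau'\in[t-0.45\log d,\,t+\log d]$ with
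\[
\sum_{i:\,|t_i-\tau'|\le1}\psi_i(t)^2\ge d^{-2}.
\]
By \eqref{gron}, $\tau'$ is good. Moreover, $\tau'\ge\tau+L-1/\alpha-0.45\log d\ge\tau+1$. Iterating this step gives the contradiction.

Thus every optimizer has $M\ge N+1$, and \eqref{strict} follows as before.\qed

\begin{thebibliography}{99}

\bibitem{Ag82} S. Agmon, Lectures on Exponential Decay of Solutions of Second-Order Elliptic Equations, Princeton Univ. Press, Princeton, 1982.

\bibitem{AL78} M. Aizenman and E. H. Lieb, {\it On semi-classical bounds for eigenvalues of Schr\"odinger operators}, Phys. Lett. A {\bf 66} (1978), 427--429.

\bibitem{CGW25} B. Chen, Y. Guo and S. Wu, {\it Optimizers of the finite-rank Hardy-Lieb-Thirring inequality for Hardy-Schr\"odinger operator}, arXiv:2509.17307 (2025).

\bibitem{CY26} L. Chen and L. Yang, {\it Optimizers for the finite-rank fractional Lieb-Thirring inequality}, arXiv:2610.21716 (2026).

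\bibitem{Da89} E. B. Davies, Heat Kernels and Spectral Theory, Cambridge Univ. Press, Cambridge, 1989.

\bibitem{DELT09} J. Dolbeault, M. J. Esteban, M. Loss and G. Tarantello, {\it On the symmetry of extremals for the Caffarelli-Kohn-Nirenberg inequalities}, Adv. Nonlinear Stud. {\bf 9} (2009), 713--726.

\bibitem{EF06} T. Ekholm and R. L. Frank, {\it On Lieb-Thirring inequalities for Schr\"odinger operators with virtual level}, Comm. Math. Phys. {\bf 264} (2006), 725--740.

\bibitem{Frank09} R. L. Frank, {\it A simple proof of Hardy-Lieb-Thirring inequalities}, Comm. Math. Phys. {\bf 290} (2009), 789--800.

\bibitem{FGL21} R. L. Frank, D. Gontier and M. Lewin, {\it The nonlinear Schr\"odinger equation for orthonormal functions II: Application to Lieb-Thirring inequalities}, Comm. Math. Phys. {\bf 384} (2021), 1783--1828.

\bibitem{FGL24} R. L. Frank, D. Gontier and M. Lewin, {\it Optimizers for the finite-rank Lieb-Thirring inequality}, arXiv:2109.05984.

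\bibitem{FLS08} R. L. Frank, E. H. Lieb and R. Seiringer, {\it Hardy-Lieb-Thirring inequalities for fractional Schr\"odinger operators}, J. Amer. Math. Soc. {\bf 21} (2008), 925--950.

\bibitem{GWZ26} Y. Guo, S. Wu and H. Zhang, {\it Uniqueness and nondegeneracy of ground states for critical-Hardy fractional equations}, arXiv:2611.13674 (2026).

\bibitem{HL} Q. Han and F. Lin, Elliptic Partial Differential Equations, Courant Lecture Notes 1, AMS, Providence, RI, 2011.

\bibitem{JL99} D. Jerison and G. Lebeau, {\it Nodal sets of sums of eigenfunctions}, in Harmonic Analysis and Partial Differential Equations, Univ. Chicago Press, Chicago (1999), 223--239.

\bibitem{LW00} A. Laptev and T. Weidl, {\it Sharp Lieb-Thirring inequalities in high dimensions}, Acta Math. {\bf 184} (2000), 87--111.

\bibitem{LT76} E. H. Lieb and W. E. Thirring, {\it Inequalities for the moments of the eigenvalues of the Schr\"odinger Hamiltonian and their relation to Sobolev inequalities}, in Studies in Mathematical Physics, Princeton Univ. Press, Princeton (1976), 269--303.

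\bibitem{MNN21} D. Mukherjee, P. T. Nam and P. T. Nguyen, {\it Uniqueness of ground state and minimal-mass blow-up solutions for focusing NLS with Hardy potential}, J. Funct. Anal. {\bf 281} (2021), 109092.

\bibitem{OA26} OpenAI, {\it Sharp one-dimensional Lieb-Thirring constants}, preprint (2026), \url{github.com/openai/math}.

\bibitem{PQS07} P. Pol\'a\v cik, P. Quittner and P. Souplet, {\it Singularity and decay estimates in superlinear problems via Liouville-type theorems, I}, Duke Math. J. {\bf 139} (2007), 555--579.

\bibitem{RS26} L. Read and M. R. Schulz, {\it The sharp one-dimensional Lieb-Thirring inequality for the sum of eigenvalues}, arXiv:2609.10478 (2026).

\bibitem{Si05} B. Simon, Functional Integration and Quantum Physics, second edition, AMS Chelsea, Providence, RI, 2005.

\end{thebibliography}
\end{document}
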